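\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}[1]{{\bf P}^{#1}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sym}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Harbourne--Huneke inequality]{The exponents for which the Harbourne--Huneke inequality holds for points in projective space}
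\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Harbourne and Huneke conjectured that the ideal $I$ of a finite set of points in $\pr N$ satisfies $\alpha(I^{(Nr-N+1)})\ge r\alpha(I)+(r-1)(N-1)$ for all $r$, where $\alpha$ denotes the initial degree. This was recently proved when $r$ is a power of the characteristic. We show that in every characteristic, including $0$ and $2$, the inequality fails for every other exponent $r\ge2$ once $N$ is large. In characteristic $0$ we also find what should replace it. For given $\alpha(I)$ and large $N$, the least possible value of $\alpha(I^{(Nr-N+1)})$ exceeds $(r-1)(\alpha(I)+N-1)$ by at least $2$ and at most $4r-3$. Thus Chudnovsky's bound for these symbolic powers is optimal up to a constant depending only on $r$.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in polynomial interpolation is to bound from below the degree of a hypersurface with multiplicity at least $m$ at each point of a nonempty finite set $X\subset\pr N$. The least such degree is the initial degree $\alpha(I^{(m)})$ of the $m$th symbolic power of the ideal $I=I_X$. Waldschmidt and Skoda \cite{W,Sk} showed over the complex numbers that $\alpha(I^{(m)})\ge m\alpha(I)/N$. Chudnovsky \cite{Ch} conjectured the stronger bound
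\begin{equation}\label{eq:chud}
\alpha(I^{(m)})\ \ge\ \frac mN\,\big(\alpha(I)+N-1\big).
\end{equation}
It has now been proved by H\`a and Sivakumar \cite{HS} in characteristic $0$, and by Pokora and Szemberg \cite{PS} in positive characteristic.

Star configurations give equality in \eqref{eq:chud} when $N$ divides $m$. For these configurations the initial degree jumps by $\alpha(I)$ just after each multiple of $N$. Harbourne and Huneke \cite[Conjecture 4.1.8]{HaHu} conjectured that the values after the jumps are minimal as well, that is, that
\begin{equation}\label{eq:HH}
\alpha(I^{(Nr-N+1)})\ \ge\ r\alpha(I)+(r-1)(N-1)
\end{equation}
for all $X$ and all $r\ge1$. The inequality has been verified for various special configurations \cite{HaHu,BCH,CH}. It is the numerical form of a conjectured sharpening of the containment $I^{(Nr)}\subseteq I^r$ of \cite{ELS,HoHu}. The sharpened containment has counterexamples \cite{DST,HaSe}, but a containment can fail while the inequality of initial degrees holds. The most general positive result is that \eqref{eq:HH} holds for all $X$ when the ground field has characteristic $p$ and $r$ is a power of $p$. This is \cite[Theorem 3.8]{HS} for $p$ large and \cite[Theorem 5.1]{PS} for all $p$, and it is how \eqref{eq:chud} was proved.

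We determine, in each characteristic, exactly which exponents $r$ make \eqref{eq:HH} true for all sets of points. It turns out that the powers of the characteristic are the only ones. Throughout, $K$ is an algebraically closed field.

\begin{mainthm}\label{thm:A}
Let $r\ge2$. The inequality \eqref{eq:HH} holds for all $N$ and all finite sets $X\subset\pr N_K$ if and only if $K$ has characteristic $p>0$ and $r$ is a power of $p$. In every other case, given $e\ge1$, there is for each sufficiently large $N$ a finite set $X\subset\pr N_K$ with
\[
\alpha(I_X^{(Nr-N+1)})\ \le\ r\alpha(I_X)+(r-1)(N-1)-e .
\]
\end{mainthm}

The ``if'' direction is the result of \cite{HS,PS} just quoted, and our contribution is the converse. In characteristic $0$ we can say how badly the inequality fails. Put $t=\alpha(I)$ and assume $t\ge2$. For $m=Nr-N+1$, the bound \eqref{eq:chud} implies
\[
\alpha(I^{(Nr-N+1)})\ \ge\ (r-1)(t+N-1)+2,
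\]
whereas the right side of \eqref{eq:HH} is $(r-1)(t+N-1)+t$. The next theorem shows that in large dimension the smaller number is essentially the truth.

\begin{mainthm}\label{thm:B}
Let $K$ have characteristic $0$ and let $t\ge2$. For each sufficiently large $N$ there is a set $X\subset\pr N_K$ of $\binom{N+t-1}{N}$ points with rational coordinates such that $\alpha(I_X)=t$ and, for all $r\ge2$,
\[
\alpha(I_X^{(Nr-N+1)})\ \le\ (r-1)(t+N-1)+4r-3 .
\]
In particular, this one set violates \eqref{eq:HH} for every $r$ with $2\le r\le(t+2)/4$.
\end{mainthm}

Our examples are intersection points of hyperplane arrangements, built from the linear relations among vectors of an auxiliary space. We study these relations in \S\ref{sec:rel}. Theorem \ref{thm:B} is proved in \S\ref{sec:zero} and Theorem \ref{thm:A} in \S\ref{sec:p}, and \S\ref{sec:app} gives some consequences. The arguments need $N$ to be very large compared with $t$. We make no attempt to optimize $N$, and we make no claim about any particular small dimension.

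\subsection{The basic construction}\label{sub:key}

Fix $r\ge2$ and put $j=r-1$. With $m=jN+1$, the inequality \eqref{eq:HH} reads
\begin{equation}\label{eq:HH2}
\alpha(I^{(m)})-m\ \ge\ r\,(\alpha(I)-1).
\end{equation}
For a product of linear forms, the degree minus the multiplicity at a point is the number of factors not vanishing there. So we look for a product such that the points where few factors are nonzero lie on no hypersurface of low degree. We write $|x|$ for the number of nonzero coordinates of a vector $x$.

\begin{defn}
Let $U=K^n$ and let $L=(L_1,\dots,L_c)\colon U\to K^c$ be linear. The \textbf{weight} of $x\in U$ is
\[
\wt(x)=j\,|x|+|L(x)| ,
\]
and $U(a)$ is the set of vectors of weight at most $a$. A subset of $U$ \textbf{determines forms of degree $s$} if no nonzero form of degree $s$ vanishes on it.
\end{defn}

\begin{prop}\label{prop:key}
Assume that each $L_i$ is nonzero. Let $k\ge1$ and let $a_0,\dots,a_k$ be non-negative integers with $a_s\ge a_{s-1}+j$ and $a_k\le c$. Suppose that $U(a_s)$ determines forms of degree $s$ for $0\le s\le k$. Then for every $N\ge n$ there is a set $X\subset\pr N$ of $\binom{N+k}{N}$ points such that $\alpha(I_X)=k+1$ and $I_X^{(jN+1)}$ contains a product of $jN+1+a_k$ nonzero linear forms. If $K$ has characteristic $0$ and $L$ is defined over $\QQ$, the points can be taken rational.
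\end{prop}

\begin{proof}
We first check that the hypothesis passes from $U$ to $U'=U\oplus K$, where the new coordinate $y$ does not occur in $L$. This is the usual residuation with respect to a hyperplane, as in \cite{CHT}. Suppose a nonzero form $G$ of degree $s\le k$ vanishes on $U'(a_s)$, and write $G=y^iG'$ with $G'$ not divisible by $y$. Let $x\in U(a_{s-i})$. If $i=0$, then $G'(x,0)=0$. If $i\ge1$, then $(x,y)\in U'(a_s)$ for all $y$, so $G'(x,y)=0$ for $y\ne0$, and again $G'(x,0)=0$. Thus $G'(x,0)$ is a nonzero form of degree $s-i$ vanishing on $U(a_{s-i})$, which is a contradiction.

We may therefore assume that $U=K^{N+1}$. Evaluations at points of $U(a_k)$ span the dual of the space of forms of degree $k$. Choose a basis among them and let $X\subset\pr N$ be the corresponding set of $\binom{N+k}{N}$ points. No form of degree $k$ vanishes on $X$, and one of degree $k+1$ does by a dimension count, so $\alpha(I_X)=k+1$. If $L$ is defined over $\QQ$, then $U(a_k)$ is a finite union of subspaces defined over $\QQ$, so its rational points suffice for this choice.

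Finally, the form
\[
(x_0\cdots x_N)^j\,L_1\cdots L_c
\]
has $j(N+1)+c\ge jN+1+a_k$ linear factors. At each point of $X$ at most $a_k$ of them are nonzero. Hence the product of any $jN+1+a_k$ of them lies in $I_X^{(jN+1)}$.
\end{proof}

By \eqref{eq:HH2}, we obtain a counterexample as soon as $a_k<rk$. The requirement $a_k\le c$ is what makes this hard. We meet it by proving bounds for $a_k$ which do not depend on $c$.

\subsection{Background}\label{sub:back}

For a finite set $X\subset\pr N$ we have $I_X^{(m)}=\bigcap_{x\in X}I_x^m$. For a nonzero homogeneous ideal $J$, the \textbf{initial degree} $\alpha(J)$ is the least $d$ with $J_d\ne0$.

We use the divided power algebra $\Gamma(U)=\bigoplus_s\Gamma_s(U)$ of a $K$-vector space $U$; see \cite[Appendix A2.4]{E}. It is a commutative graded algebra, functorial in $U$, with $\Gamma_1(U)=U$. Each $x\in U$ has divided powers $\gamma_s(x)\in\Gamma_s(U)$, with $\gamma_0(x)=1$, $\gamma_1(x)=x$ and $\gamma_s(\lambda x)=\lambda^s\gamma_s(x)$. The formal series $\exp(x)=\sum_s\gamma_s(x)$ satisfies
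\[
\exp(x+y)=\exp(x)\exp(y).
\]
If $\{\theta_i\}$ is a basis of $U$, the monomials $\prod_i\gamma_{n_i}(\theta_i)$ form a basis of $\Gamma(U)$. In characteristic $0$, the algebra $\Gamma(U)$ is the symmetric algebra and $\gamma_s(x)=x^s/s!$.

When $U$ is finite dimensional, $\Gamma_s(U)$ is dual to the space of forms of degree $s$ on $U$, and $\gamma_s(x)$ is evaluation at $x$. So a subset $Y\subseteq U$ determines forms of degree $s$ if and only if the elements $\gamma_s(x)$ with $x\in Y$ span $\Gamma_s(U)$.

\section{Relations among vectors}\label{sec:rel}

In this section we introduce the spaces to which Proposition \ref{prop:key} will be applied, and prove a lemma needed in all characteristics.

\subsection{The space of relations}

Let $F$ be a subfield of $K$. For an $F$-vector space $V$, let $P(V)$ be the $K$-vector space with generators $[v]$ for $v\in V$ and relations $[\lambda v]=\lambda[v]$ for $\lambda\in F$. Thus $[0]=0$, and a choice of one nonzero vector on each line of $V$ gives a basis of $P(V)$. The construction is functorial for $F$-linear maps.

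\begin{notation}\label{not:W}
Let $V=F^c$ with $c\ge2$, with standard basis $e_1,\dots,e_c$. Let $W$ be the quotient of $P(V)$ by the span of $[e_1],\dots,[e_c]$, and write $\sym v$ for the image of $[v]$. We choose one nonzero vector $v$ on each line other than the coordinate axes, and take coordinates on $W$ with respect to the resulting basis $\{\sym v\}$. Let $L\colon W\to K^c$ be the linear map with $L(\sym v)=v$ for these basis vectors. For $z\in V$ and $x\in W$ put
\[
\wt_z(x)=j\,|x|+|L(x)-z|,
\]
so that $\wt_0=\wt$.
\end{notation}

Up to the sign of $L$, the pairs $(x,L(x))$ are the linear relations among the chosen vectors and the $e_i$. When $F$ is finite they form the Hamming code, with scalars extended to $K$. Each $L_i$ is nonzero on $\sym{e_i+e_{i'}}$ for $i'\ne i$.

Clearly $\wt_{z+z'}(x+x')\le\wt_z(x)+\wt_{z'}(x')$. Moreover, for $v_l\in V$ and $\lambda_l\in K$ we have
\begin{equation}\label{eq:wt}
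\wt_z\Big(\sum_{l=1}^b\lambda_l\sym{v_l}\Big)\ \le\ jb+\Big|\sum_{l=1}^b\lambda_lv_l-z\Big| .
\end{equation}
This is immediate if no $v_l$ lies on a coordinate axis. Deleting a term for which $v_l$ does lie on an axis leaves the left side unchanged and does not increase the right side, since $j\ge1$.

\subsection{Products of relations}

Let $K[V]$ be the group algebra of the additive group $V$, with basis $T^v$ for $v\in V$. Let $\mm$ be its augmentation ideal, which is spanned by the elements $T^v-1$. Define a linear map $\varphi\colon K[V]\to P(V)$ by $\varphi(T^v)=[v]$. For $s\ge1$ put
\[
d(s)=2+E^{E+1},\qquad\text{where } E=\binom s2 .
\]

The next lemma expresses certain products of $s$ relations through relations having only $s+2$ terms. Its proof begins with the classical device of removing terms from a functional equation by taking differences, familiar from the proof of the Darmois--Skitovich theorem.

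\begin{lem}\label{lem:diff}
Let $V$ be any vector space over $F$, and suppose that $F$ has more than $s^3$ elements. If $D_1,\dots,D_s\in\mm^{d(s)}$, then $\varphi(D_1)\cdots\varphi(D_s)\in\Gamma_s(P(V))$ is a linear combination of elements
\[
\gamma_s\big([v_1]+\dots+[v_{s+2}]\big)\qquad\text{with}\qquad v_1+\dots+v_{s+2}=0 .
\]
\end{lem}

\begin{proof}
Let $\psi$ be a linear functional on $\Gamma_s(P(V))$ vanishing on all these elements. We must show that $\psi$ vanishes on the product. Define $g\colon V^s\to K$ by
\[
g(v_1,\dots,v_s)=\psi([v_1]\cdots[v_s]).
\]
The algebra $K[V^s]$ acts on functions on $V^s$ by translations. Let $J$ be the annihilator of $g$.

Let $\iota_a\colon V\to V^s$ be the inclusion of the $a$th factor. Let $\mm_a\subset K[V^s]$ be the ideal generated by all $T^{\iota_a(u)}-1$, and put $\fe=\mm_1\cdots\mm_s$. For $\lambda\in(F^*)^s$ and $1\le a<b\le s$, let $\mm_{ab}(\lambda)$ be the ideal generated by all $T^{\iota_a(\lambda_au)-\iota_b(\lambda_bu)}-1$. We claim that
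\begin{equation}\label{eq:ann}
\fe^2\prod_{a<b}\mm_{ab}(\lambda)\subseteq J\qquad\text{for all }\lambda\in(F^*)^s .
\end{equation}

On the group of tuples $(v_1,\dots,v_{s+2})$ with sum zero we have the identity
\[
\sum_{n_1+\dots+n_{s+2}=s}\psi\Big(\prod_{l=1}^{s+2}\gamma_{n_l}([v_l])\Big)=0 .
\]
The term with $(n_l)=(1,\dots,1,0,0)$ is $g(v_1,\dots,v_s)$. Every other term has $n_a=n_b=0$ for some pair $\{a,b\}\ne\{s+1,s+2\}$. Such a term is unchanged when a vector $u_{ab}$ is added to $v_a$ and subtracted from $v_b$. Apply the corresponding difference operators for all pairs $\{a,b\}\ne\{s+1,s+2\}$, with arbitrary vectors $u_{ab}$. Their product kills all the other terms, so it kills $g$ too. On $g$, a pair $a<b\le s$ acts as a generator of $\mm_{ab}(1,\dots,1)$, and the pairs $\{a,s+1\}$ and $\{a,s+2\}$ act as generators of $\mm_a$. This gives \eqref{eq:ann} for $\lambda=(1,\dots,1)$. Now $g(\lambda_1v_1,\dots,\lambda_sv_s)=\lambda_1\cdots\lambda_s\,g(v_1,\dots,v_s)$, so $J$ is stable under the automorphism of $K[V^s]$ induced by $\lambda$. The claim follows.

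Next we show that $\fe^{d(s)}\subseteq J$. For $s=1$ this is \eqref{eq:ann}, so let $s\ge2$. Choose $\lambda^{(0)},\dots,\lambda^{(E)}\in(F^*)^s$ such that for each pair $a<b$ the $E+1$ ratios $\lambda^{(l)}_a/\lambda^{(l)}_b$ are distinct. This can be done one coordinate at a time, since at most $1+(s-1)E\le s^3$ values have to be avoided at each step. For each function $\pi$ from $\{0,\dots,E\}$ to the set of the $E$ pairs, put
\[
J_\pi=\sum_{l=0}^E\mm_{\pi(l)}(\lambda^{(l)}).
\]
Some pair $a<b$ is a value of $\pi$ twice. The elements $w\in V^s$ with $T^w-1\in J_\pi$ form a subgroup, and since the two ratios differ, this subgroup contains $\iota_a(V)$. Hence $\fe\subseteq\mm_a\subseteq J_\pi$.

There are $E^{E+1}$ functions $\pi$, and we assert that
\[
\fe^{E^{E+1}}\ \subseteq\ \prod_\pi J_\pi\ \subseteq\ \sum_{l=0}^E\ \prod_{a<b}\mm_{ab}(\lambda^{(l)}).
\]
For the second inclusion, expand the product. A term is obtained by selecting one summand from each $J_\pi$. Suppose that for every $l$ there were a pair $\pi_0(l)$ such that the summand indexed by $(l,\pi_0(l))$ is never selected. Then nothing would have been selected from $J_{\pi_0}$. So for some $l$ all $E$ ideals $\mm_{ab}(\lambda^{(l)})$ occur as factors of the term, which proves the inclusion. Multiplying by $\fe^2$ and using \eqref{eq:ann} gives $\fe^{d(s)}\subseteq J$.

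Finally, $\iota_1(D_1)\cdots\iota_s(D_s)$ lies in $\fe^{d(s)}$. Applying it to $g$ and evaluating at $0$ gives $\psi(\varphi(D_1)\cdots\varphi(D_s))=0$.
\end{proof}

\section{Characteristic zero}\label{sec:zero}

In this section $K$ has characteristic $0$ and $F=\QQ$. We work with $r=2$, so $j=1$ in the definition of the weight. The other exponents will follow by taking powers of one form.

\subsection{A universal identity}

For $u,v\in V$ put $\delta(u,v)=[u+v]-[u]-[v]$. We write $\|v\|$ for the largest absolute value of a coordinate of $v$.

\begin{lem}\label{lem:univ}
For each $s\ge1$ there is an integer $C_s\ge1$, independent of $c$ and $B$, with the following property. If $u_1,\dots,u_{2s}\in\ZZ^c$ satisfy $\|u_i\|\le B$, then $\delta(u_1,u_2)\cdots\delta(u_{2s-1},u_{2s})$ is a linear combination of elements $\gamma_s([v_1]+\dots+[v_{s+2}])$ with $v_l\in\ZZ^c$, $\|v_l\|\le C_sB$ and $\sum_l v_l=0$.
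\end{lem}

\begin{proof}
We first show that $\varphi(\mm^i)=\varphi(\mm^{i+1})$ for $i\ge2$ and any $\QQ$-vector space $V$. Let $\sigma$ be the endomorphism $T^v\mapsto T^{2v}$ of $K[V]$. Since $T^{2v}-1\equiv2(T^v-1)$ modulo $\mm^2$, we have $\sigma(D)\equiv2^iD$ modulo $\mm^{i+1}$ for $D\in\mm^i$. On the other hand $\varphi(\sigma(D))=2\varphi(D)$. Hence $(2^i-2)\varphi(D)\in\varphi(\mm^{i+1})$, and $2^i-2\ne0$ in $K$.

It follows that $\delta(u,v)=\varphi((T^u-1)(T^v-1))$ lies in $\varphi(\mm^{d(s)})$, so Lemma \ref{lem:diff} applies to products of $s$ such elements. Apply it once, with $V=\QQ^{2s}$ and with $u_1,\dots,u_{2s}$ the standard basis. The resulting identity involves finitely many vectors $v_l$. Multiplying them all by a positive integer only rescales the elements $\gamma_s([v_1]+\dots+[v_{s+2}])$, so we may take them in $\ZZ^{2s}$. Let $C_s$ bound the sum of the absolute values of the coordinates of each of them. The general case follows by applying the linear map $\QQ^{2s}\to\QQ^c$ which sends the standard basis to the given vectors.
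\end{proof}

\subsection{Passing to a finite dimensional space}

With $W$ as in Notation \ref{not:W}, let $W_B$ be the span of the $\sym v$ with $v\in\ZZ^c$ and $\|v\|\le B$. It is a finite dimensional coordinate subspace of $W$. Lemma \ref{lem:univ} controls forms on $W_B$, but it does so using vectors outside $W_B$. We close up the construction at the cost of two more terms.

\begin{prop}\label{prop:zero}
Let $k\ge1$, let $C=\max(C_1,\dots,C_k)$ and $B=kC$, and put $U=W_{CB}$. Then $U(s+4)$ determines forms of degree $s$ on $U$ for $0\le s\le k$, whatever the value of $c$.
\end{prop}

\begin{proof}
Building a vector $v$ one coordinate at a time shows that $W_B$ is spanned by images of elements $\delta(u,u')$ with $u,u'\in\ZZ^c$ and $\|u\|,\|u'\|\le B$. By Lemma \ref{lem:univ} and \eqref{eq:wt}, it follows that for $0\le h\le k$,
\begin{equation}\label{eq:small}
\Gamma_h(W_B)\ \text{ lies in the span of the } \gamma_h(x) \text{ with } x\in U(h+2).
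\end{equation}

Next, $\Gamma_i(U/W_B)$ is spanned by the images of the products
\[
\sym{v_1}\cdots\sym{v_i}=\sum_{S\subseteq\{1,\dots,i\}}(-1)^{i-\#S}\,\gamma_i\Big(\sum_{l\in S}\sym{v_l}\Big),\qquad v_l\in\ZZ^c,\quad\|v_l\|\le CB .
\]
For $i\le k$ the vector $z=\sum_{l\in S}v_l$ satisfies $\|z\|\le kCB=B^2$. Division with remainder gives $z=Bz'+z''$ with $z',z''\in\ZZ^c$ and $\|z'\|,\|z''\|\le B$. The element
\[
y=\sum_{l\in S}\sym{v_l}-B\sym{z'}-\sym{z''}
\]
is congruent to $\sum_{l\in S}\sym{v_l}$ modulo $W_B$, and it has weight at most $i+2$ by \eqref{eq:wt}. Thus for $0\le i\le k$,
\begin{equation}\label{eq:large}
\Gamma_i(U/W_B)\ \text{ is spanned by the images of the } \gamma_i(y) \text{ with } y\in U(i+2).
\end{equation}

The powers of the ideal generated by $W_B$ filter $\Gamma_s(U)$, with quotients $\Gamma_i(U/W_B)\otimes\Gamma_{s-i}(W_B)$. By \eqref{eq:small} and \eqref{eq:large}, the space $\Gamma_s(U)$ is therefore spanned by the products $\gamma_i(y)\gamma_{s-i}(x)$ with $y\in U(i+2)$ and $x\in U(s-i+2)$. Such a product is the coefficient of $\lambda^i$ in $\gamma_s(\lambda y+x)$, so it is a linear combination of values of this polynomial in $\lambda$. Since $\lambda y+x\in U(s+4)$, we are done.
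\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $k=t-1$, $a_s=s+4$ and $c=a_k=t+3$. By Proposition \ref{prop:zero}, we may apply Proposition \ref{prop:key} with $j=1$. For each large $N$ we obtain a set $X$ of $\binom{N+t-1}{N}$ rational points with $\alpha(I_X)=t$. We also obtain a product $\Phi$ of $N+t+4$ linear forms, at most $t+3$ of which are nonzero at any point of $X$.

Now let $r\ge2$. At most $(r-1)(t+3)$ of the $(r-1)(N+t+4)$ factors of $\Phi^{r-1}$ are nonzero at a point of $X$. So any product of
\[
(r-1)N+1+(r-1)(t+3)=(r-1)(t+N-1)+4r-3
\]
of these factors lies in $I_X^{(Nr-N+1)}$. This degree is less than the right side of \eqref{eq:HH} when $4r-3<t$.
\end{proof}

\section{Positive characteristic}\label{sec:p}

Now let $K$ have characteristic $p>0$. Theorem \ref{thm:B} has no analogue here, since \eqref{eq:HH} is true for $r=p$. We prove the following instead.

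\subsection{A filtration by weight}

\begin{thm}\label{thm:p}
Suppose that $r\ge2$ is not a power of $p$, and put $s_0=r2^r+r^2+2r$. For each $t\ge2$ and each sufficiently large $N$ there is a finite set $X\subset\pr N_K$ with $\alpha(I_X)=t$ and
\[
\alpha(I_X^{(Nr-N+1)})\ \le\ rt+(r-1)(N-1)-\Big\lfloor\frac{t-1}{s_0}\Big\rfloor+r-1 .
\]
\end{thm}

\begin{notation}\label{not:q}
Let $r$ be as in Theorem \ref{thm:p}, and put $j=r-1$ and $d=d(2r-1)$. Fix a power $q$ of $p$ such that
\[
\gcd(r,q-1)>1,\qquad q>(2r-1)^3,\qquad q-1>d\cdot r!\,.
\]
This is possible because $r$ has a prime factor $\ell\ne p$, and there are arbitrarily large powers of $p$ congruent to $1$ modulo $\ell$. Let $F\subset K$ be the field with $q$ elements. Let $c\ge2$ be arbitrary, take $V$ and $W$ as in Notation \ref{not:W}, and write $\Gamma=\Gamma(W)$. Here $W$ is finite dimensional.
\end{notation}

\begin{defn}
Let $\Gamma_s^{\le a}$ be the span of the elements $\xi\in\Gamma_s$ with the following property. There are a vector $z\in V$, finitely many $x_l\in W$ with $\wt_z(x_l)\le a$, and scalars $\kappa_l\in K$, such that
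\begin{equation}\label{eq:lead}
\sum_l\kappa_l\exp(x_l)=\xi+(\text{terms of degree greater than } s).
\end{equation}
\end{defn}

For $1\le i\le c$, let $W^{(i)}\subseteq W$ be the span of the differences $\sym{w+\varepsilon e_i}-\sym w$ with $w\in V$ and $\varepsilon\in F$.

\begin{lem}\label{lem:filt}
The following statements hold.
\begin{enumerate}
\item[(a)] $\Gamma_s^{\le a}\,\Gamma_{s'}^{\le a'}\subseteq\Gamma_{s+s'}^{\le a+a'}$.
\item[(b)] If $\wt(x)\le a$, then $\gamma_s(x)\in\Gamma_s^{\le a}$.
\item[(c)] If $\Gamma_s^{\le a}=\Gamma_s$, then $W(a+j)$ determines forms of degree $s$.
\item[(d)] $\Gamma_s(W^{(i)})\subseteq\Gamma_s^{\le js+1}$ for all $i$ and $s$.
\item[(e)] If $|v|\le j$, then $\sym v\in\Gamma_1^{\le j}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), multiply two identities of the form \eqref{eq:lead} and use the subadditivity of the weight.

For (b), take $s+1$ distinct scalars $\lambda\in K$. By the Vandermonde determinant, some linear combination of the series $\exp(\lambda x)$ begins with $\gamma_s(x)$. This is \eqref{eq:lead} with $z=0$.

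For (c), multiplying \eqref{eq:lead} by $\exp(-\sym z)$ gives $\xi=\sum_l\kappa_l\gamma_s(x_l-\sym z)$. We have $\wt_{-z}(-\sym z)\le j$ by \eqref{eq:wt}, so $\wt(x_l-\sym z)\le a+j$.

For (d), the space $\Gamma_s(W^{(i)})$ is spanned by products $\prod_h\gamma_{n_h}(\tau_h)$ with $n_h\ge1$, $\sum_h n_h=s$ and $\tau_h=\sym{w_h+\varepsilon_he_i}-\sym{w_h}$. If $n_h=1$, then $\tau_h$ is the first term of $\exp\sym{w_h+\varepsilon_he_i}-\exp\sym{w_h}$. If $n_h\ge2$, then $\gamma_{n_h}(\tau_h)$ is the first term of a combination of series $\exp(\lambda\tau_h)$, as in (b). Multiply these expressions together, and let $z$ be the sum of the $w_h$ with $n_h=1$. Each exponential which occurs has the form $\exp(\sum_l\lambda_l\sym{v_l})$, with at most $\sum_h\min(n_h,2)\le s$ summands and with $\sum_l\lambda_lv_l-z$ a multiple of $e_i$. Now apply \eqref{eq:wt}.

For (e), use $\exp\sym v-\exp(0)$ and $z=v$. We have $\wt_v(\sym v)\le j$ and $\wt_v(0)=|v|\le j$.
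\end{proof}

\subsection{A monomial basis}

Every function $V\to K$ is uniquely a combination of the monomials $v^\nu$ with $\nu\in\{0,\dots,q-1\}^c$. The dual of $W$ is the space of functions which satisfy $f(\lambda v)=\lambda f(v)$ and vanish on the coordinate axes. It has as a basis the monomials $v^\nu$ for which
\begin{equation}\label{eq:adm}
\nu_1+\dots+\nu_c\equiv1\pmod{q-1}\qquad\text{and}\qquad\#\supp\nu\ge2 .
\end{equation}
We call such $\nu$ \textbf{admissible}. Let $\{\theta_\nu\}$ be the dual basis of $W$, so that
\[
\sym v=\sum_{\nu\text{ admissible}}v^\nu\,\theta_\nu .
\]

\begin{lem}\label{lem:theta}
Let $\nu$ be admissible, with support $S$. Then:
\begin{enumerate}
\item[(a)] $\theta_\nu$ is a combination of elements $\sym v$ with $\supp v\subseteq S$;
\item[(b)] $\theta_\nu\in W^{(i)}$ for each $i\in S$;
\item[(c)] $\theta_\nu$ lies in the image in $W$ of $\varphi(\mm^{\#S})$.
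\end{enumerate}
\end{lem}

\begin{proof}
Choose functions $\chi_n\colon F\to K$ such that, for $0\le n,n'\le q-1$, the sum $\sum_\varepsilon\chi_n(\varepsilon)\varepsilon^{n'}$ is $1$ if $n=n'$ and $0$ otherwise. Here $0^0=1$. Then $\theta_\nu$ is the image in $W$ of
\[
\varphi\Big(\prod_{i\in S}\ \sum_{\varepsilon\in F}\chi_{\nu_i}(\varepsilon)\,T^{\varepsilon e_i}\Big).
\]
For $i\in S$ we have $\sum_\varepsilon\chi_{\nu_i}(\varepsilon)=0$, so the $i$th factor is a combination of elements $T^{\varepsilon e_i}-1$. All three statements follow.
\end{proof}

Lemmas \ref{lem:filt}(d) and \ref{lem:theta}(b) give
\begin{equation}\label{eq:power}
\gamma_n(\theta_\nu)\in\Gamma_n^{\le rn-(n-1)}\qquad\text{for } n\ge1 .
\end{equation}
Hence $\Gamma_s=\Gamma_s^{\le rs}$ for all $s$. This is the rate $r$ per degree that appears in \eqref{eq:HH2}, and we need to improve on it. To this end put
\[
\fa=\bigoplus_{s\ge1}\Gamma_s^{\le rs-1},
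\]
which is an ideal of $\Gamma$ by Lemma \ref{lem:filt}(a).

\subsection{Improving the rate}

The assumption that $r$ is not a power of $p$ enters only through the following lemma. Call an integer $n$ \textbf{good} if $un\not\equiv1\pmod{q-1}$ for $2\le u\le r$.

\begin{lem}\label{lem:good}
With $q$ and $d$ as in Notation \ref{not:q}, the following hold.
\begin{enumerate}
\item[(a)] If $\nu$ is admissible and $r\le\#\supp\nu<d$, then $\nu_i$ is good for some $i\in\supp\nu$.
\item[(b)] From any list of $r2^r$ good integers one can select $r$ entries such that no sum of two or more of them is congruent to $1$ modulo $q-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that for each $i\in\supp\nu$ we have $u_i\nu_i\equiv1$ with $2\le u_i\le r$. Since $\gcd(r,q-1)>1$, in fact $u_i\le r-1$. Multiplying the congruence in \eqref{eq:adm} by $r!$ gives $\sum_i r!/u_i\equiv r!\pmod{q-1}$. Both sides are positive integers less than $q-1$, so $\sum_i1/u_i=1$. But this sum is at least $r/(r-1)$, a contradiction.

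(b) If some residue modulo $q-1$ occurs $r$ times, select those entries. Otherwise at least $2^r$ different residues occur, and we select entries one at a time. At each step we avoid the residues already used, and the residues $1-n$ where $n$ is a nonempty sum of entries already selected. This excludes at most $(r-1)+(2^{r-1}-1)<2^r$ residues.
\end{proof}

\begin{prop}\label{prop:save}
Every product of $s_0$ basis elements $\theta_\nu$ lies in $\fa$.
\end{prop}

\begin{proof}
Since $\fa$ is an ideal, it is enough to find a subproduct in $\fa$. Three cases are immediate.

First suppose that some factor has $\#\supp\nu\le j$. That factor lies in $\Gamma_1^{\le r-1}$, by Lemmas \ref{lem:theta}(a) and \ref{lem:filt}(e).

Next suppose that the supports of two factors share an index $i$. Their product lies in $\Gamma_2(W^{(i)})\subseteq\Gamma_2^{\le2r-1}$.

Then suppose that $s=2r-1$ of the factors have $\#\supp\nu\ge d$. By Lemmas \ref{lem:theta}(c) and \ref{lem:diff} and by \eqref{eq:wt}, their product is a combination of elements $\gamma_s(x)$ with $\wt(x)\le j(s+2)=rs-1$. So it lies in $\fa$ by Lemma \ref{lem:filt}(b).

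In the remaining case there are at least $r2^r+r^2$ factors whose supports are pairwise disjoint and satisfy $r\le\#\supp\nu<d$. By Lemma \ref{lem:good}(a) we can mark in each of these supports an index whose exponent is good. Applying Lemma \ref{lem:good}(b) $r$ times, we select $r$ disjoint groups of $r$ factors each. Put $s=r^2$. Call the selected factors $\theta_{\nu^{(1)}},\dots,\theta_{\nu^{(s)}}$, their supports $S_1,\dots,S_s$, and their marked indices $i_1,\dots,i_s$. Put $\nu=\sum_l\nu^{(l)}$. The marked indices are partitioned into sets $H_1,\dots,H_r$ such that
\begin{equation}\label{eq:free}
\sum_{i\in S}\nu_i\not\equiv1\pmod{q-1}\qquad\text{whenever } S\subseteq H_h \text{ for some } h \text{ and } \#S\ge2 .
\end{equation}
Let $R$ be the set of unmarked indices in $S_1\cup\dots\cup S_s$.

For $y\in V$, let $y_S$ be the vector which agrees with $y$ on $S$ and is zero elsewhere. Consider
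\[
x(y)=\sum_{l=1}^s\sym{y_{S_l}}-\sum_{h=1}^r\sym{y_{H_h}}-\sym{y_R}.
\]
The corresponding combination of vectors of $V$ is zero, so \eqref{eq:wt} gives
\[
\wt(x(y))\le(r-1)(r^2+r+1)=rs-1 .
\]
Thus $\gamma_s(x(y))\in\fa$ for every $y$. In the monomial basis $x(y)=\sum_\mu n_\mu y^\mu\theta_\mu$, where $n_\mu$ is the number of sets $S_l$ containing $\supp\mu$, minus the number of sets among $H_1,\dots,H_r,R$ containing it.

Let $\fb$ be the ideal generated by the $\gamma_n(\theta_\mu)$ with $n\ge2$ and by the products $\theta_\mu\theta_{\mu'}$ with overlapping supports. We have seen that $\fb\subseteq\fa$. Modulo $\fb$,
\[
\gamma_s(x(y))\equiv\sum_{\{\mu_1,\dots,\mu_s\}}n_{\mu_1}\cdots n_{\mu_s}\;y^{\mu_1+\dots+\mu_s}\;\theta_{\mu_1}\cdots\theta_{\mu_s},
\]
the sum running over sets of $s$ admissible vectors with pairwise disjoint supports. All exponents of $y$ on the right are at most $q-1$. So each coefficient of this polynomial is a linear combination of its values on $V$, and hence lies in $\fa$.

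We compute the coefficient of $y^\nu$. In a nonzero term, each $\supp\mu_l$ is contained in one of the sets $S_{l'}$, $H_h$ or $R$, and $\mu_l$ agrees with $\nu$ on its support. By \eqref{eq:adm} and \eqref{eq:free}, no support is contained in an $H_h$. So the support containing $i_l$ is contained in $S_l$. This accounts for $s$ different supports, hence for all of them. Since they cover $S_1\cup\dots\cup S_s$, they are exactly $S_1,\dots,S_s$. Also $n_{\nu^{(l)}}=1$ for each $l$. The coefficient is therefore $\theta_{\nu^{(1)}}\cdots\theta_{\nu^{(s)}}$, and this product lies in $\fa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
Consider a basis monomial $\prod_\nu\gamma_{n_\nu}(\theta_\nu)$ of degree $s$, and let $u$ be the number of $\nu$ with $n_\nu=1$. Group these $u$ factors into $\lfloor u/s_0\rfloor$ products of length $s_0$ and a remainder. Apply Proposition \ref{prop:save} to these products and \eqref{eq:power} to all other factors. We find that the monomial lies in $\Gamma_s^{\le rs-b}$ for an integer
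\[
b\ \ge\ \Big\lfloor\frac u{s_0}\Big\rfloor+\frac{s-u}2\ >\ \frac s{s_0}-1 .
\]
Hence $b\ge\lfloor s/s_0\rfloor$. By Lemma \ref{lem:filt}(c), the set $W(a_s)$ determines forms of degree $s$, where
\[
a_s=rs-\lfloor s/s_0\rfloor+j .
\]
These numbers do not depend on $c$, and they satisfy $a_s\ge a_{s-1}+j$. Put $k=t-1$ and take $c=a_k$. For each large $N$, Proposition \ref{prop:key} gives a set $X$ with $\alpha(I_X)=t$ and $\alpha(I_X^{(jN+1)})\le jN+1+a_k$. This is the stated bound.
\end{proof}

\subsection{Powers of the characteristic}

For completeness we recall the argument of H\`a--Sivakumar \cite{HS}, with the improvement of Pokora--Szemberg \cite{PS}, in the case we need.

\begin{prop}[\cite{HS,PS}]\label{prop:frob}
If $r$ is a power of $p$, then \eqref{eq:HH} holds for every finite set $X\subset\pr N_K$.
\end{prop}

\begin{proof}
Work in an affine chart containing $X$, with coordinates $y_1,\dots,y_N$, and put $t=\alpha(I_X)$. If a nonzero polynomial $g$ vanishes to order at least $\mu\ge1$ on $X$, then $\deg g-\mu\ge t-1$. This is clear for $\mu=1$. For $\mu\ge2$ it follows by induction on $\deg g$. Either we pass to a nonzero partial derivative of $g$, or else $g=h^p$ and $\deg g-\mu\ge p(\deg h-\lceil\mu/p\rceil)$.

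Now let $f\ne0$ vanish on $X$ to order at least $m=N(r-1)+1$. Write $f=\sum_\beta y^\beta g_\beta^r$ with $\beta\in\{0,\dots,r-1\}^N$. Among the $\beta$ with $g_\beta\ne0$, choose one for which $b=\sum_i\beta_i$ is largest. The Hasse derivative of $f$ of order $\beta$ is then $g_\beta^r$. So $g_\beta$ vanishes on $X$ to order at least $\mu=\lceil(m-b)/r\rceil\ge1$. Different summands of $f$ have no monomial in common, hence
\[
\deg f-m\ \ge\ r\deg g_\beta+b-m\ \ge\ r(\deg g_\beta-\mu)\ \ge\ r(t-1).
\]
This is \eqref{eq:HH2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $r$ is a power of the characteristic, use Proposition \ref{prop:frob}. In characteristic $0$, use Theorem \ref{thm:B} with $t=4r-3+e$. In the remaining case, use Theorem \ref{thm:p} with $t=(r-1+e)s_0+1$.
\end{proof}

\section{Consequences and Examples}\label{sec:app}

\subsection{Containments}

Let $M$ be the ideal generated by the variables. Harbourne and Huneke \cite[Conjecture 4.1.5]{HaHu} also proposed the containment $I^{(Nr-N+1)}\subseteq M^{(r-1)(N-1)}I^r$. Our examples show that it fails for reasons of degree alone, even if the power of $M$ is lowered by a constant.

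\begin{cor}
Let $e\ge0$ and $r\ge2$. If $K$ has characteristic $p>0$, assume that $r$ is not a power of $p$. For each sufficiently large $N$ there is a finite set in $\pr N_K$ whose ideal $I$ satisfies
\[
I^{(Nr-N+1)}\not\subseteq M^{(r-1)(N-1)-e}\,I^r .
\]
\end{cor}

\begin{proof}
The ideal on the right has initial degree $r\alpha(I)+(r-1)(N-1)-e$. Apply Theorem \ref{thm:A} with $e+1$ in place of $e$.
\end{proof}

\begin{remark}
Comparing initial degrees cannot refute the main conjecture of \cite{HaHu}, that $I^{(Nr)}\subseteq M^{r(N-1)}I^r$, for a reduced set of points. The inequality which that containment implies is a case of \eqref{eq:chud}.
\end{remark}

\subsection{Examples}

\begin{example}
In characteristic $2$, the inequality \eqref{eq:HH} holds for all finite sets when $r=2,4,8,\dots$, and for no other $r\ge2$. For $r=3$ we have $s_0=39$. Taking $t=118$ in Theorem \ref{thm:p} gives, for all large $N$, a set with $\alpha(I)=118$ and $\alpha(I^{(2N+1)})\le2N+351$. The conjectured lower bound is $2N+352$. The same set satisfies \eqref{eq:HH} for the neighboring exponents $r=2$ and $r=4$.
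\end{example}

\begin{example}
In characteristic $0$, let $X$ be as in Theorem \ref{thm:B}, so that
\[
\alpha(I)=t\qquad\text{and}\qquad\alpha(I^{(N+1)})\le t+N+4 .
\]
Differentiation shows that the sequence $\alpha(I^{(m)})$ is strictly increasing. So all but at most four of its first $N$ differences are equal to $1$, however large $t$ is. For a star configuration with the same $t$, the first $N-1$ differences are $1$ and the next is $t$. Combining the upper bound with \eqref{eq:chud}, we also see that the Waldschmidt constant $\widehat\alpha(I)=\inf_m\alpha(I^{(m)})/m$ of $X$ satisfies
\[
0\ \le\ \widehat\alpha(I)-\frac{t+N-1}{N}\ <\ \frac4{N+1}.
\]
\end{example}

\end{document}
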